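\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\ro}{\mathring{r}}
\newcommand{\WW}{\mathcal{W}_+}

\begin{document}

\title[A linear proof of Weyl functional bounds]
{A linear proof of the Gursky--Sung lower bounds for the Weyl functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sung's inequality
$$\int_M|W^+_g|^2d\mu_g\geq 2\pi^2(2\chi(M)+3\tau(M))-\frac{8\pi^2}{|\pi_1(M)|}$$
for closed oriented 4-manifolds of nonnegative Yamabe constant, and of his
orbifold versions of this inequality and of Gursky's inequalities, with
their equality statements. Each follows by choosing the weight in one
linear eigenvalue problem for the conformal Laplacian. No Yamabe problem is
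solved, and no positive mass theorem, gluing or Kato inequality is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of main results}

Let $(M,g)$ be a smooth closed connected oriented Riemannian 4-manifold or
4-orbifold. As in \cite{Sung}, the local groups of an orbifold are finite
subgroups of $SO(4)$ acting freely on $\mathbb R^4-\{0\}$. We write $m(M)$
for the largest order of a local group, so that $m(M)=1$ for a manifold.
K\"ahler structures are always required to induce the given orientation.

Denote by $s$ the scalar curvature, by $\ro$ the trace-free Ricci tensor,
and by $W^+$ the self-dual Weyl tensor, regarded and normed as an
endomorphism of $\Lambda^+$. The conformal Laplacian is $L=6\Delta+s_g$,
where $\Delta=d^*d$. Its quadratic form and the Yamabe functional are
$$Q(f):=\int_M(6|df|^2+s_gf^2)\,d\mu_g,\qquad
Y_g(f):=\frac{Q(f)}{\|f\|_{L^4}^2}.$$
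We are interested in the two conformal invariants
$$Y(M,[g]):=\inf_{f\neq0}Y_g(f),\qquad
\WW(M,[g]):=\int_M|W_g^+|^2d\mu_g.$$
Gursky discovered that positivity of the first forces topological lower
bounds on the second.

\begin{Theorem}[Gursky \cite{G98,G00}]\label{gursky}
Let $M$ be a manifold with $Y(M,[g])>0$. If $b_1(M)>0$, then
$\WW(M,[g])\geq2\pi^2(2\chi(M)+3\tau(M))$. If $b_2^+(M)>0$, or if
$\delta_gW_g^+=0$ and $W_g^+\not\equiv0$, then
$\WW(M,[g])\geq\frac{4\pi^2}{3}(2\chi(M)+3\tau(M))$.
\end{Theorem}

Other proofs of the first bound are given in \cite{BC,WW}. Sung generalized
it by means of finite coverings, and then carried all three bounds over to
orbifolds. To state his results we set
$$\kappa(M):=2\pi^2(2\chi_{orb}(M)+3\tau_{orb}(M))-\WW(M,[g]).$$
Here $\chi_{orb}$ and $\tau_{orb}$ are the values of the
Chern--Gauss--Bonnet and signature integrals. They do not depend on the
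metric \cite{Hit}, and on a manifold they equal $\chi$ and $\tau$. An upper
bound for $\kappa$ is thus a lower bound for $\WW$.

\begin{Theorem}[Sung \cite{Sung}]\label{mfd}
Let $M$ be a manifold with $Y(M,[g])\geq0$.
\begin{description}
\item[(i)] If $\pi_1(M)$ is finite, then $\kappa(M)\leq8\pi^2/|\pi_1(M)|$.
\item[(ii)] If $H_1(M;\mathbb Z)$ is finite, then
$\kappa(M)\leq8\pi^2/|H_1(M;\mathbb Z)|$.
\item[(iii)] If $\pi_1(M)$ has subgroups of arbitrarily large finite index,
then $\kappa(M)\leq0$.
\end{description}
Equality occurs in {\rm(i)}, or in {\rm(ii)}, exactly when $(M,g)$ is
conformal to the round $S^4$.
\end{Theorem}

\begin{Theorem}[Sung \cite{Sung}]\label{orb}
Let $M$ be an orbifold with $Y(M,[g])>0$.
\begin{description}
\item[(i)] If $\pi_1^{orb}(M)$ is finite and $\tilde M$ is the universal
orbifold cover, then $\kappa(M)\leq8\pi^2/(|\pi_1^{orb}(M)|\,m(\tilde M))$.
\item[(ii)] If $\pi_1(M)$ is finite, then
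$\kappa(M)\leq8\pi^2/(|\pi_1(M)|\,m(M))$.
\item[(iii)] If $H_1(M;\mathbb Z)$ is finite, then
$\kappa(M)\leq8\pi^2/(|H_1(M;\mathbb Z)|\,m(M))$.
\item[(iv)] If $\pi_1(M)$ or $\pi_1^{orb}(M)$ has subgroups of arbitrarily
large finite index, then $\kappa(M)\leq0$.
\item[(v)] If $b_2^+(M)>0$, then
\begin{equation}\label{KE}
\WW(M,[g])\geq\frac{4\pi^2}{3}(2\chi_{orb}(M)+3\tau_{orb}(M)),
\end{equation}
with equality exactly when $[g]$ contains a K\"ahler--Einstein metric.
\item[(vi)] If $\delta_gW_g^+=0$ and $W_g^+\not\equiv0$, then \eqref{KE}
holds. Equality occurs exactly when $g$ is Einstein and $(M,g)$ is either
K\"ahler or the quotient of a K\"ahler orbifold by an anti-holomorphic
isometric involution acting freely on its regular part.
\end{description}
\end{Theorem}

In \cite{Sung} the involution in (vi) is simply called free.
Example \ref{ex} shows that it can fix singular points, so the word has to
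be read as above.

The proofs in \cite{Sung} evaluate $\kappa$ on a Yamabe metric. For
manifolds they rest on the solution of the Yamabe problem, and so on the
positive mass theorem. An orbifold need not have a Yamabe metric, so the
conformal class is first changed by flattening and gluing, with the help of
the Hebey--Vaugon conjecture in dimension 4. Parts (v) and (vi) use in
addition refined Kato inequalities and a convergence theorem for minimizing
sequences.

We evaluate $\kappa$ instead on $u^2g$, where $u$ is the first
eigenfunction of
$$Lu=\lambda wu.$$
This linear problem is always solvable, on orbifolds as on manifolds. A
weight $w$ concentrated near a point gives Theorem \ref{mfd} and parts
(i)--(iv) of Theorem \ref{orb}. The weight $w=2\sqrt6|W^+|$ gives (v) and
(vi).

The closest precedent is due to Hijazi and Raulot \cite{HR}, who used
$w=1$ to bound the total $Q$-curvature, which is $2\kappa$, by the first
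eigenvalue of $L$ and the volume. Weights that may vanish appear in Ammann
and Humbert \cite{AH}, together with the description of $Y(M,[g])$ by first
eigenvalues. The covering step below is Sung's. On manifolds, the bound
$\kappa\leq8\pi^2$ and its rigidity were proved without the positive mass
theorem by Gursky \cite[Theorem B]{G99} and by Hang and Yang
\cite[Proposition 1.3]{HY}. The latter apply the Paneitz operator to the
logarithm of the Green's function of $L$, expanded with four derivatives in
conformal normal coordinates. Our inequalities need no Green's function.
Our rigidity proof needs only its leading term, undifferentiated, and ends
with the same volume comparison as in \cite{HY}.

\section{Proof of Theorem \ref{mfd}}

Until the end of Lemma \ref{sphere}, $M$ may be an orbifold. The
Chern--Gauss--Bonnet and signature formulas, together with the conformal
invariance of $\WW$, give for every $h=u^2g$
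\begin{equation}\label{GB}
48\kappa(M)=\int_M(s_h^2-12|\ro_h|^2)\,d\mu_h,
\qquad\text{where } s_h=u^{-3}Lu.
\end{equation}
By approximation, this holds for all positive $u\in C^2$.

The lowest eigenvalue $\lambda_1$ of $L$ has a smooth positive
eigenfunction $u_1$, and
$\lambda_1\|u_1\|_{L^2}^2\geq Y(M,[g])\|u_1\|_{L^4}^2\geq0$. The case
$\lambda_1=0$ can only occur if $Y(M,[g])=0$. Then $u_1^2g$ is scalar-flat,
so $\kappa(M)\leq0$ and the inequalities of Theorem \ref{mfd} hold, the
first two strictly. In this section and the next we may therefore assume
$$\lambda_1>0,$$
so that $\sqrt Q$ is an equivalent norm on the Sobolev space $L^2_1(M)$.
This assumption passes to finite orbifold coverings, because $u_1$ lifts to
a positive eigenfunction.

\begin{Lemma}\label{weight}
Let $w\geq0$ be a Lipschitz function, not identically zero, and let
$\lambda:=\inf\{Q(f)\mid\int_Mwf^2d\mu_g=1\}$. Then $\lambda>0$, and
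$Lu=\lambda wu$ has a positive $C^2$ solution, which is smooth if $w$ is.
The metric $h=u^2g$ satisfies $s_h=\lambda wu^{-2}$ and
\begin{equation}\label{key}
48\kappa(M)+12\int_M|\ro_h|^2d\mu_h=\lambda^2\int_Mw^2d\mu_g.
\end{equation}
\end{Lemma}

\begin{proof}
The embedding $L^2_1\subset L^2$ is compact, so the infimum is attained by
some $u$, and $\lambda=Q(u)>0$. Replacing $u$ by $|u|$, we get a
nonnegative weak solution of $Lu=\lambda wu$. Linear elliptic regularity
and the strong maximum principle, applied in uniformizing charts, give the
stated regularity and $u>0$. Since $d\mu_h=u^4d\mu_g$, we have
$s_h^2d\mu_h=\lambda^2w^2d\mu_g$, and \eqref{GB} becomes \eqref{key}.
\end{proof}

Take $w=\varphi^2$ for a smooth $\varphi\not\equiv0$. Testing with
$\varphi$ itself gives $0<\lambda\leq Q(\varphi)/\int_M\varphi^4d\mu_g$,
and hence
\begin{equation}\label{test}
48\kappa(M)+12\int_M|\ro_h|^2d\mu_h\leq Y_g(\varphi)^2.
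\end{equation}
Every test function thus bounds $\kappa$. We use those of Aubin \cite{Au}.

\begin{Lemma}\label{sphere}
We have $\kappa(M)\leq8\pi^2/m(M)$. If $M$ is a manifold and
$\kappa(M)=8\pi^2$, then $(M,g)$ is conformal to the round $S^4$.
\end{Lemma}

\begin{proof}
On $\mathbb R^4$ the function $U=(1+|x|^2)^{-1}$ satisfies
$6\Delta U=48U^3$ and $\int U^4=\pi^2/6$, so its Euclidean Yamabe quotient
is $8\sqrt6\pi$. Cutting off $U$ at a large radius gives a compactly
supported radial function $\psi$ whose quotient is arbitrarily close to
this value. Choose a point $p$ whose local group has order $m(M)$, and
normal coordinates $x$ in a uniformizing chart at $p$. As $t\to0$,
$Y_g(\psi(x/t))$ tends to the Euclidean quotient of $\psi$ divided by
$\sqrt{m(M)}$. So there are smooth functions $\varphi_j$, with supports
shrinking to $p$, such that $Y_g(\varphi_j)^2\to384\pi^2/m(M)$. The
inequality now follows from \eqref{test}.

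Suppose that $M$ is a manifold and $\kappa(M)=8\pi^2$. By \eqref{test}, the
metrics $h_j=u_j^2g$ belonging to the weights $\varphi_j^2$ satisfy
\begin{equation}\label{small}
\int_M|\ro_{h_j}|^2d\mu_{h_j}\longrightarrow0.
\end{equation}
Recall that $L^{-1}$ has a kernel $G(q,q')$ which is smooth and positive
off the diagonal, and that $d(q,p)^2G(q,p)$ tends to a constant $c>0$ as
$q\to p$ (see \cite[\S6]{LP}). The function $Lu_j$ is nonnegative and
supported in $\operatorname{supp}\varphi_j$. Scale $u_j$ so that
$\int_MLu_j\,d\mu_g=1$. Then
$$u_j=\int_MG(\cdot,q')\,Lu_j(q')\,d\mu_g(q')\longrightarrow G(\cdot,p)
\quad\text{in }C^2_{loc}(M-\{p\}).$$
The limit metric $\hat g=G(\cdot,p)^2g$ is scalar-flat, and by
\eqref{small} it is Ricci-flat.

In the coordinates $y=cx/|x|^2$ we have $\hat g_{ab}\to\delta_{ab}$ as
$|y|\to\infty$. Hence $\hat g$ is complete, and its balls of radius $R$
about a fixed point have volume $(1+o(1))\pi^2R^4/2$ as $R\to\infty$. By
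the equality case of the Bishop--Gromov theorem, $(M-\{p\},\hat g)$ is
isometric to $\mathbb R^4$. So $M$ is closed, simply connected and has
vanishing Weyl tensor. By Kuiper's theorem \cite{Ku}, such a manifold is
conformal to the round sphere.
\end{proof}

Now let $M$ be a manifold. A subgroup of index $k$ in $\pi_1(M)$ defines a
$k$-fold covering $\tilde M$, and \eqref{GB} and Lemma \ref{sphere} give
$$k\,\kappa(M)=\kappa(\tilde M)\leq8\pi^2.$$
The trivial subgroup yields (i), the commutator subgroup yields (ii), and
letting $k\to\infty$ yields (iii).

If equality holds in (i) or (ii), then $\tilde M$ is conformal to the round
$S^4$. In both cases $b_1(M)=0$, so $2=k\chi(M)=k(2+b_2(M))$, which forces
$k=1$. Conversely, the round sphere has $\kappa=8\pi^2$. This proves
Theorem \ref{mfd}.

\section{Proof of Theorem \ref{orb}}

\subsection{Proof of (i)--(iv)}

For a $k$-fold orbifold covering $\tilde M\to M$, Lemma \ref{sphere} gives
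$$k\,\kappa(M)=\kappa(\tilde M)\leq8\pi^2/m(\tilde M).$$
The universal orbifold covering yields (i). An ordinary covering is an
orbifold covering with $m(\tilde M)=m(M)$, so the trivial and commutator
subgroups of $\pi_1(M)$ yield (ii) and (iii). Under the hypothesis of (iv)
we can let $k\to\infty$.

\subsection{The inequality in (v) and (vi)}

The quantity $s-2\sqrt6|W^+|$ used below is Gursky's modified scalar
curvature \cite{G00}. The device of applying the Weitzenb\"ock formulas in
a rescaled metric is taken from LeBrun \cite{L1,L2}.

Let $h=u^2g$ for an arbitrary smooth $u>0$. Up to \eqref{boch}, all norms,
derivatives and curvatures are those of $h$.

In case (v), the Hodge theorem for orbifolds \cite{Ba} provides a closed
self-dual 2-form $T\not\equiv0$. It is harmonic for every metric in $[g]$,
so
$$0=\nabla^*\nabla T+\tfrac s3T-2W^+(T).$$
In case (vi), put $T:=u^{-1}W_h^+=u^{-3}W_g^+$. The equation
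$\delta_gW_g^+=0$ is equivalent to $\delta_hT=0$, which implies
$$0=\nabla^*\nabla T+\tfrac s2T-6W^+\circ T+2\langle W^+,T\rangle I.$$
Both are standard local identities; see \cite[\S2]{L2} and \cite{De}.

A trace-free symmetric $3\times3$ matrix $A$ has eigenvalues at most
$\sqrt{2/3}\,|A|$, and satisfies $\operatorname{tr}A^3\leq|A|^3/\sqrt6$.
Pairing either identity with $T$ and integrating, we therefore get
\begin{equation}\label{boch}
\int_M\Big(|\nabla T|^2+a\,(s-2\sqrt6|W^+|)\,|T|^2\Big)d\mu_h\leq0,
\end{equation}
with $a=\frac13$ in case (v) and $a=\frac12$ in case (vi). Like \eqref{GB},
this extends by approximation to all positive $u\in C^2$. The choice
$u=u_1$, for which $s_h>0$, shows that $W^+\not\equiv0$ in case (v) too.

Now take $u$ and $\lambda$ from Lemma \ref{weight} with
$w=2\sqrt6|W_g^+|_g$. Then
$$s_h=2\sqrt6\,\lambda\,|W_h^+|_h.$$
If $\lambda\geq1$, both terms of the integrand in \eqref{boch} are
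nonnegative, so both vanish. Then $T$ is parallel, hence nowhere zero, and
$W^+\not\equiv0$ forces $\lambda=1$. Thus $\lambda\leq1$ in all cases, and
\eqref{key} reads
\begin{equation}\label{final}
48\kappa(M)+12\int_M|\ro_h|^2d\mu_h=24\lambda^2\,\WW(M,[g])
\leq24\,\WW(M,[g]).
\end{equation}
In particular $2\kappa(M)\leq\WW(M,[g])$, which is \eqref{KE}.

\subsection{Equality in (v) and (vi)}

Each of the metrics described in (v) and (vi) is Einstein and, on the
regular part, locally K\"ahler. It therefore satisfies $\ro=0$ and
$s^2=24|W^+|^2$ (see \cite{De}), and \eqref{GB} gives equality in
\eqref{KE}.

Conversely, assume equality. By \eqref{final}, $\ro_h=0$ and $\lambda=1$.
As shown above, $T$ is then $h$-parallel, so $|T|_h$ is a positive
constant. This constant equals $u^{-2}|T|_g$ in case (v) and
$u^{-3}|W_g^+|_g$ in case (vi). Hence $u$ is smooth, and $h$ is a smooth
Einstein metric. In case (v) the parallel self-dual form $T$ makes $h$
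K\"ahler, as required.

In case (vi), $s_h=2\sqrt6\,u\,|T|_h$ is constant, so $u$ is constant.
Thus $g$ is Einstein and $W_g^+$ is parallel. A nonzero trace-free
symmetric $3\times3$ matrix has a simple eigenvalue, so $W_g^+$ has a
parallel eigenline. In a small uniformizing chart $B/\Gamma$, this line has
two sections $\pm\omega$ of length $\sqrt2$, and they are parallel. The
spaces $(B\times\{\pm\omega\})/\Gamma$ fit together to form a two-sheeted
orbifold covering $\hat M\to M$, on which the tautological 2-form is a
K\"ahler form.

If $\hat M$ is disconnected, then $(M,g)$ is K\"ahler. Otherwise $M$ is the
quotient of $\hat M$ by the anti-holomorphic isometric involution
$\omega\mapsto-\omega$. A fixed point can only lie over a point whose local
group contains some $\gamma$ with $\gamma^*\omega=-\omega$. The only
possible element of order two in a local group is $-I$, which acts
trivially on 2-forms. So $\gamma^2\neq I$, and the fixed point is singular
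in $\hat M$. This proves Theorem \ref{orb}.

\section{Application and example}

Nothing in this section is needed for Theorems \ref{mfd} and \ref{orb}.

\subsection{Infinite fundamental groups}

Theorem \ref{mfd} (iii) does not cover every infinite group. Nevertheless
the inequality in the abstract holds for all of them, with $1/\infty=0$.
This is known from the theorem of Chang, Gursky and Yang \cite{CGY}, which
produces a metric of positive Ricci curvature by solving a fully nonlinear
equation. It also follows from \eqref{test}.

\begin{Theorem}
If $M$ is a manifold with $Y(M,[g])\geq0$ and $\kappa(M)>0$, then
$\pi_1(M)$ is finite.
\end{Theorem}

We pass from an integral bound to a spectral Ricci bound as in \cite{BC}.
That such a bound makes $\pi_1$ finite is due to Antonelli and Xu
\cite{AX}. We include a proof by geodesics, for which compare
\cite{WY,ALS}.

\begin{proof}
Since $\kappa(M)>0$, we have $\lambda_1>0$. Write $Y=Y(M,[g])$ and choose a
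smooth $\varphi$ with $Y_g(\varphi)^2<Y^2+48\kappa(M)$. After replacing $g$
by the metric $h$ of \eqref{test}, we have $\|2\sqrt3\,\ro_g\|_{L^2}<Y$.
Take a smooth $V\geq2\sqrt3|\ro_g|$ with $\|V\|_{L^2}<Y$. Then
$\Ric_g\geq\frac14(s_g-V)g$. By H\"older's inequality, the lowest
eigenvalue $\nu$ of $L-V$ is positive. Let $f>0$ be its eigenfunction and
put $\bar g=f^3g$. The conformal change formulas give
$$\Ric_{\bar g}+\frac{3\bar\nabla^2f}{f}
=\Ric_g+\frac{3\Delta f}{2f}\,g+\frac{3}{2f^2}\big(|df|_g^2\,g-df\otimes df\big)
\geq\frac\nu4\,g\geq b\,\bar g$$
for a constant $b>0$.

Consider a minimizing unit-speed $\bar g$-geodesic of length $\ell$ in the
universal cover. Put $\xi(t)=\sin(\pi t/\ell)$, and sum the second
variation inequalities for the fields $f\xi e_i$, where $e_1,e_2,e_3$ is a
parallel orthonormal normal frame. This gives
$$b\int_0^\ell f^2\xi^2\,dt
\leq3\int_0^\ell\big(((f\xi)')^2+ff''\xi^2\big)\,dt
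=3\int_0^\ell f^2(\xi')^2\,dt.$$
Hence $\ell\leq\pi\sqrt{3/b}\,\max f/\min f$, and the universal cover is
compact.
\end{proof}

\subsection{Fixed points of the involution}

\begin{Example}\label{ex}
Give $\mathbb CP^1\times\mathbb CP^1$ the product of two unit round
metrics, with K\"ahler form $\omega$. The map
$\gamma(z_1,z_2)=(-\bar z_2,\bar z_1)$ is an orientation-preserving
isometry of order four. Its square $(z_1,z_2)\mapsto(-z_1,-z_2)$ has only
four fixed points, so the quotient $M$ by $\langle\gamma\rangle$ is an
orbifold in our sense. It is Einstein with $s>0$, its $W^+$ is parallel and
nonzero, and it attains equality in Theorem \ref{orb} (vi).

On a connected open subset of $\mathbb CP^1\times\mathbb CP^1$, a parallel
self-dual form is an eigenform of $W^+$ for the simple eigenvalue $s/6$,
and so is a multiple of $\omega$. But $\gamma$ fixes $(0,0)$ and
$\gamma^*\omega=-\omega$. Hence the image of $(0,0)$ has no K\"ahler
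neighborhood in $M$. Therefore $M$ is neither K\"ahler nor the quotient of
a K\"ahler orbifold by an involution without fixed points.
\end{Example}

\section{Final remarks}

Taking the infimum over $\varphi$ in \eqref{test} gives
$48\kappa(M)\leq Y(M,[g])^2$ on every orbifold with $Y(M,[g])>0$, whether
or not it has a Yamabe metric. Any upper bound for the Yamabe constant of a
finite cover that is better than Aubin's therefore improves the
corresponding inequality. Like \cite{Sung}, we do not classify the singular
orbifolds that attain equality in Theorem \ref{orb} (i)--(iii).

\end{document}
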